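\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Row algebras of quantum groups]{Row algebras of compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset U_n^+$ be a quantum subgroup, let $H=G\cap U_k^+$, and let $C_\times(G/H)$ be the $C^*$-algebra generated by the bottom $n-k$ rows of coordinates. We present this algebra by generators and relations, for every $G$. As a consequence, the maps $C_+(G_n/G_k)\to C_\times(G_n/G_k)$ of Banica, Skalski and So\l tan are always isomorphisms, and every magic isometry can be completed to a magic unitary after adding a direct summand. We also show that $C(G/H)$ is a normal closure of $C_\times(G/H)$, that a single cubic polynomial decides whether the two algebras are equal, and we determine when this happens for all easy quantum groups, orthogonal or unitary.
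\end{abstract}

\maketitle

\section*{Introduction}

A Stiefel manifold can be described in three ways. It is a coset space $O_n/O_k$, it is the set of bottom parts of the orthogonal matrices, and it is the set of $(n-k)\times n$ real matrices satisfying $pp^t=1$. The first two descriptions agree for any compact matrix group. The last two agree because an orthonormal system can be completed to a basis.

Each description has an analogue for the compact quantum groups of Woronowicz \cite{wo1}, and in particular for the free quantum groups of Wang \cite{wa1}, \cite{wa2}. Following the work of Banica and Goswami on free spheres \cite{bgo}, these analogues were compared by Banica, Skalski and So\l tan in \cite{bss}. For $G\subset U_n^+$ and $H=G\cap U_k^+$ they consider maps
$$C_+(G/H)\to C_\times(G/H)\subset C(G/H).$$
On the right is the algebra of $H$-invariant functions. In the middle is the row algebra, generated by the coordinates $u_{ij}$ with $i>k$. On the left is a universal algebra, which they define for $G=O_n^+,S_n^+,H_n^+,B_n^+$.

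There are three main results in \cite{bss}. For a group dual, the inclusion is an equality precisely when a certain subgroup is normal. For the four quantum groups just listed, it is proper when $n\geq4$ and $2\leq k\leq n-1$. For the same four, $C_+$ and $C_\times$ have isomorphic reduced versions and isomorphic abelianizations. We strengthen all three, the principal result being Theorem C below. Throughout, $C(G)$ is the full $C^*$-algebra.

We begin by removing the group dual assumption.

\medskip
\noindent {\bf Theorem A.} {\em For any $G\subset U_n^+$, the algebra $C(G/H)$ is the smallest $C^*$-subalgebra of $C(G)$ containing $C_\times(G/H)$ and stable under the maps $x\mapsto\sum_lu_{la}^*xu_{lb}$ and $x\mapsto\sum_lu_{la}xu_{lb}^*$. The two algebras are equal if and only if $C_\times(G/H)$ contains the element}
$$t=\sum_{i>k}\sum_{l,a=1}^n\big(u_{la}^*u_{ii}u_{la}+u_{la}u_{ii}u_{la}^*\big).$$

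It follows that equality passes to quantum subgroups, which answers Problem 4.4 of \cite{bss}. Abstract criteria for a coideal to come from a quantum subgroup were found by Tomatsu \cite{tom}, Salmi \cite{sal} and Franz, Skalski and Tomatsu \cite{fst}. The ideas of using stability under conjugation, and of using the associated idempotent state, are theirs. What we add is the explicit closure and the test by one element. The idempotent state of a single row of a quantum permutation group was studied by McCarthy \cite{mcc}.

Theorem A says that a difference between the two algebras is always visible in degree 3. For an easy quantum group, this leaves only partitions of three points to be examined.

\medskip
\noindent {\bf Theorem B.} {\em Let $G\subset U_n^+$ be any easy quantum group, and let $1\leq k\leq n-1$. Then $C_\times(G/H)=C(G/H)$ if and only if either $G$ is classical, or $k=1$ and the $2n$ row and column sums of $u$ are all equal.}
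\medskip

No freeness or multiplicativity is assumed, and no classification result is used. The proof shows that, outside two small cases, equality forces a crossing to be an intertwiner.

The main question left open in \cite{bss} is that of the kernel of $C_+\to C_\times$. It is left open there already for the free spheres, and for $S_4^+$ with $k=2$. Later on, Jung and Weber \cite{jwe} attached similar universal algebras to general sets of partitions, and recorded the injectivity of their map as unknown. Banica \cite{ba2}, \cite{ba3} wrote down Tannakian relations for one row of an arbitrary $G$, obtaining a maximal and a minimal space, which he identifies by passing to the GNS construction. We prove that there is no kernel at all.

\medskip
\noindent {\bf Theorem C.} {\em For any $G\subset U_n^+$ and any $k\leq n$, the row algebra $C_\times(G/H)$ is the universal unital $C^*$-algebra generated by elements $p_{ij}$, with $k<i\leq n$ and $1\leq j\leq n$, subject to
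$$\sum_{j_1\ldots j_m}\xi_{j_1\ldots j_m}\,p_{i_1j_1}^{s_1}\ldots p_{i_mj_m}^{s_m}=\xi_{i_1\ldots i_m}1$$
for all $m$, all $s\in\{1,*\}^m$, all $\xi\in Fix(u^{\otimes s})$ and all $i_1,\ldots,i_m>k$. In particular, for $G=O^+,S^+,H^+,B^+$ the map $C_+(G_n/G_k)\to C_\times(G_n/G_k)$ is an isomorphism for all $k\leq n$.}
\medskip

Thus the algebra of the free sphere embeds into $C(O_n^+)$. We also settle the completion problem stated at the end of section 5 of \cite{bss}: a magic isometry always extends to a magic unitary once a direct summand is added, and an explicit $4\times6$ example shows that the summand cannot be avoided.

The point of the proof is that the conditional expectation onto the algebraic row algebra sends each $a^*a$ to a finite sum of squares of elements of that algebra. All its representations can therefore be induced to $C(G)$, as for a subgroup of a discrete group.

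Section 1 contains this induction theorem. Theorem A is proved in section 2, Theorem B in sections 3--4, and Theorem C in section 5. Some questions are listed in section 6.

\section{Coideal algebras}

A quantum subgroup $G\subset U_n^+$ is given by a Hopf $*$-algebra $R(G)$, generated by the entries of an $n\times n$ matrix $u$ such that $u$ and $\bar u=(u_{ij}^*)$ are unitary, with
$$\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj},\qquad\varepsilon(u_{ij})=\delta_{ij},\qquad S(u_{ij})=u_{ji}^*.$$
We write $C(G)$ for the enveloping $C^*$-algebra of $R(G)$, and call $G$ classical if it is commutative. Algebras, subalgebras and representations are unital, and scalar products are linear in the second variable.

We use the following facts from \cite{wo1}, \cite{wo3}, in the form they take when $S^2=id$.
\begin{enumerate}
\item $R(G)$ embeds in $C(G)$. The Haar state $h$ is a trace, and is faithful on $R(G)$.

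\item If $v^\alpha$ runs over the classes of irreducible unitary corepresentations, then the $v^\alpha_{ij}$ form a basis of $R(G)$, orthogonal for the scalar product $h(a^*b)$.

\item For a unitary corepresentation $v$, the scalar matrix $(h(v_{ij}))$ is the orthogonal projection onto $Fix(v)=\{\xi\,|\,v\xi=\xi\}$.

\item If $v,v'$ are unitary corepresentations and $M$ is a scalar matrix of the right size, then $(id\otimes h)(vMv'^*)$ belongs to $Hom(v',v)=\{T\,|\,Tv'=vT\}$. Also, $Hom(v',v)^*=Hom(v,v')$.
\end{enumerate}

\begin{definition}
A coideal algebra is a $*$-subalgebra $B\subset R(G)$ such that $\Delta(B)\subset B\otimes R(G)$. Its norm closure in $C(G)$ is denoted $\overline B$.
\end{definition}

The model to keep in mind is $\mathbb C[\Lambda]\subset\mathbb C[\Gamma]$, for discrete groups $\Lambda\subset\Gamma$. As in that case, there is a conditional expectation. This is known, see \cite{fsk}, \cite{fls}, \cite{ddz}, and we include the short proof.

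\begin{proposition}\label{exp}
For a coideal algebra $B$ there is a $*$-preserving $B$-bimodule projection $E:R(G)\to B$ such that $hE=h$ and $E=(\omega\otimes id)\Delta$, where $\omega=\varepsilon E$.
\end{proposition}

\begin{proof}
The space $B$ is stable under $(id\otimes f)\Delta$, for every linear form $f$. Let $f$ run over the forms dual to the basis $v^\alpha_{ij}$. We find that if $\sum_{\alpha ij}c^\alpha_{ij}v^\alpha_{ij}\in B$, then $\sum_ic^\alpha_{ij}v^\alpha_{il}\in B$ for all $\alpha,j,l$. Hence, after a unitary change of basis in each $v^\alpha$, there are integers $m_\alpha\geq0$ with
$$B=span\{v^\alpha_{ij}\,|\,i\leq m_\alpha\}.$$

Let $E$ fix these basis elements and annihilate the others. Then $\Delta E=(E\otimes id)\Delta$, and applying $\varepsilon\otimes id$ gives $E=(\omega\otimes id)\Delta$.

By orthogonality, $E(a)$ is the unique element of $B$ satisfying $h(bE(a))=h(ba)$ for all $b\in B$. In particular $hE=h$. As $h$ is a trace, for $b,b_1,b_2\in B$ we have
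$$h(bb_1E(a)b_2)=h(b_2bb_1a)=h(bb_1ab_2),\qquad h(bE(a)^*)=\overline{h(b^*a)}=h(ba^*).$$
By uniqueness, $E(b_1ab_2)=b_1E(a)b_2$ and $E(a^*)=E(a)^*$.
\end{proof}

Positivity of $E(a^*a)$ in $C(G)$ would not be enough for us. We need positivity in every representation of $B$, before knowing that such a representation is continuous. This is provided by the next result, which says that $E$ is a strong conditional expectation in the sense of \cite{ssc}. It is akin to the projectivity of equivariant modules over ergodic actions, as used in \cite{dya}, but has a direct proof.

\begin{proposition}\label{sos}
For any $a_1,\ldots,a_N\in R(G)$ there is a rectangular matrix $Y$, with entries in $B$, such that $(E(a_i^*a_j))_{ij}=Y^*Y$.
\end{proposition}

\begin{proof}
The $a_i$ are linear combinations of the entries of a single unitary corepresentation $v$, say of dimension $d$. So it suffices to treat the self-adjoint matrix $X\in M_{d^2}(B)$ given by
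$$X_{ij,lm}=E(v_{ij}^*v_{lm})=\sum_{x,y}\omega(v_{ix}^*v_{ly})\,v_{xj}^*v_{ym}.$$

Let $\Omega=\varepsilon(X)$. This is a self-adjoint scalar matrix, with entries $\Omega_{ix,ly}=\omega(v_{ix}^*v_{ly})$, and the formula above reads $X=(1_d\otimes v)^*\,\Omega\,(1_d\otimes v)$. Since $v$ is unitary, for every real polynomial $f$ we get
$$(1_d\otimes v)^*f(\Omega)(1_d\otimes v)=f(X)\in M_{d^2}(B).$$

Let $\lambda$ be an eigenvalue of $\Omega$, and choose $f$ equal to $1$ at $\lambda$ and to $0$ at the other eigenvalues. Then $f(X)\neq0$ and $Xf(X)=\lambda f(X)$. Take a nonzero column $b=(b_{ij})$ of $f(X)$, and put $c=\sum_{ij}v_{ij}b_{ij}$. The bimodule property gives $b^*Xb=E(c^*c)$, so
$$\lambda\sum_{ij}h(b_{ij}^*b_{ij})=h(b^*Xb)=h(c^*c)\geq0.$$

Since $h$ is faithful on $R(G)$, we obtain $\lambda\geq0$. We can therefore choose a real polynomial $g$ with $g(\lambda)=\sqrt\lambda$ at every eigenvalue. The matrix $Y=g(X)$ has entries in $B$, and $Y^*Y=X$.
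\end{proof}

We can now apply Rieffel's induction procedure \cite{rie}.

\begin{theorem}\label{ind}
Let $B\subset R(G)$ be a coideal algebra, and let $\sigma$ be a $*$-representation of $B$ by bounded operators on a Hilbert space $K$. There is a representation $\tilde\sigma$ of $C(G)$ on a Hilbert space $\tilde K\supset K$ such that:
\begin{enumerate}
\item $K$ reduces $\tilde\sigma(B)$, and $\tilde\sigma(b)|_K=\sigma(b)$ for $b\in B$.

\item $\tilde\sigma(R(G))K$ spans a dense subspace, and for $a\in R(G)$ the compression of $\tilde\sigma(a)$ to $K$ is $\sigma(E(a))$.
\end{enumerate}
Consequently, $\overline B$ is the enveloping $C^*$-algebra of $B$.
\end{theorem}

\begin{proof}
On the algebraic tensor product $R(G)\otimes K$, set
$$\langle a\otimes\xi,a'\otimes\xi'\rangle=\langle\xi,\sigma(E(a^*a'))\xi'\rangle.$$
This form is positive semidefinite by Proposition \ref{sos}. Let $\tilde K$ be the separated completion.

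The algebra $R(G)$ acts on $R(G)\otimes K$ by left multiplication, and $\langle a\zeta,\zeta'\rangle=\langle\zeta,a^*\zeta'\rangle$. The unitarity of $u$ gives
$$\sum_i\|u_{ij}\zeta\|^2=\|\zeta\|^2=\sum_j\|u_{ij}^*\zeta\|^2.$$
So the generators act by contractions. We obtain a $*$-representation $\tilde\sigma$ of $R(G)$ on $\tilde K$, and it extends to the enveloping algebra $C(G)$.

Since $E(1)=1$, the map $\xi\mapsto1\otimes\xi$ embeds $K$ isometrically, and (2) holds by construction. For $b\in B$ we have $E(a^*b)=E(a^*)b$, so the vector $b\otimes\xi-1\otimes\sigma(b)\xi$ is orthogonal to everything. As $B$ is stable under $*$, this proves (1).

Finally, (1) gives $\|\sigma(b)\|\leq\|b\|_{C(G)}$ for every $\sigma$, which is the last assertion.
\end{proof}

Applying the theorem to $\sigma=\varepsilon|_B$ produces a representation $\sigma_B$ of $C(G)$ with a cyclic unit vector $\xi_B$, such that
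$$\sigma_B(b)\xi_B=\varepsilon(b)\xi_B\quad(b\in B),\qquad\omega(a)=\langle\xi_B,\sigma_B(a)\xi_B\rangle\quad(a\in R(G)).$$
In particular $\omega$ extends to a state of $C(G)$, and $E=(\omega\otimes id)\Delta$ extends to a continuous map $C(G)\to\overline B$.

\section{The matrix case}

Fix $G\subset U_n^+$ and $0\leq k\leq n$. We recall the objects introduced in \cite{bss}.

\begin{definition}
Let $\rho:C(G)\to C(H)$ be the quotient by the relations $u_{ij}=\delta_{ij}$ for $\max(i,j)>k$, so that $H=G\cap U_k^+$.
\begin{enumerate}
\item $C(G/H)$ is the algebra of all $x\in C(G)$ with $(\rho\otimes id)\Delta x=1\otimes x$.

\item $R_\times$ is the $*$-algebra generated by the $u_{ij}$ with $i>k$, and $C_\times(G/H)=\overline{R_\times}$.
\end{enumerate}
\end{definition}

The formula for $\Delta(u_{ij})$ shows that $R_\times$ is a coideal algebra, contained in $C(G/H)$.

To a representation $\sigma$ of $C(G)$ on $K$ we associate the closed subspace
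$$K^\sigma=\{\xi\in K\,|\,\sigma(u_{ii})\xi=\xi\text{ for all }i>k\}.$$

\begin{proposition}\label{fix}
These subspaces have the following properties.
\begin{enumerate}
\item If $\xi\in K^\sigma$, then $\sigma(x)\xi=\varepsilon(x)\xi$ for all $x\in C_\times(G/H)$.

\item If $B$ is a coideal algebra and $\sigma_B(u_{ii})=1$ for all $i>k$, then $C(G/H)\subset\overline B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $i>k$. A contraction and its adjoint have the same fixed vectors, so $\sigma(u_{ii}^*)\xi=\xi$. Since $u,\bar u$ are unitary,
$$\sum_j\|\sigma(u_{ij})\xi\|^2=\sum_j\|\sigma(u_{ij}^*)\xi\|^2=\sum_j\|\sigma(u_{ji})\xi\|^2=\|\xi\|^2.$$
In each sum the term $j=i$ already equals $\|\xi\|^2$, so the others vanish. The formula thus holds for the generators and their adjoints, and hence on $C_\times(G/H)$.

(2) The same computation gives $\sigma_B(u_{ij})=\delta_{ij}$ whenever $\max(i,j)>k$. So $\sigma_B$ factors through $\rho$, and $\omega=\psi\rho$ for a state $\psi$ of $C(H)$. For $x\in C(G/H)$ we get
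$$x=(\psi\otimes id)(\rho\otimes id)\Delta x=E(x)\in\overline B,$$
as required.
\end{proof}

The following maps will play the role of conjugation by the generators of a group.

\begin{definition}
For $1\leq a,b\leq n$ and $x\in C(G)$, put
$$\Phi_{ab}(x)=\sum_lu_{la}^*xu_{lb},\qquad\Psi_{ab}(x)=\sum_lu_{la}xu_{lb}^*.$$
The normal closure of $R_\times$ is the smallest $*$-subalgebra $N\subset R(G)$ which contains $R_\times$ and is stable under all these maps.
\end{definition}

By continuity, $\overline N$ is the smallest stable $C^*$-subalgebra containing $C_\times(G/H)$. The first half of Theorem A is therefore the following statement.

\begin{theorem}\label{clo}
We have $C(G/H)=\overline N$.
\end{theorem}

\begin{proof}
For $x\in C(G/H)$, the relation $\sum_lu_{lc}^*u_{ld}=\delta_{cd}$ gives
$$(\rho\otimes id)\Delta\Phi_{ab}(x)=\sum_{l,c,d}\rho(u_{lc}^*u_{ld})\otimes u_{ca}^*xu_{db}=1\otimes\Phi_{ab}(x).$$
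The relation $\sum_lu_{lc}u_{ld}^*=\delta_{cd}$ gives the same for $\Psi_{ab}$. Hence $\overline N\subset C(G/H)$.

Next, $N$ is a coideal algebra. Indeed, if $\Delta x=\sum x_{(1)}\otimes x_{(2)}$, then
$$\Delta\Phi_{ab}(x)=\sum\sum_{c,d}\Phi_{cd}(x_{(1)})\otimes u_{ca}^*x_{(2)}u_{db},$$
and similarly for $\Psi_{ab}$. So $\{x\in N\,|\,\Delta x\in N\otimes R(G)\}$ is a stable $*$-subalgebra containing $R_\times$, and must be all of $N$.

Let $\sigma=\sigma_N$, and let $L$ be the closed space of vectors annihilated by $\sigma(N\cap\ker\varepsilon)$. Take $\xi\in L$ and $x\in N\cap\ker\varepsilon$. The element $y=\Phi_{aa}(x^*x)+\Psi_{aa}(x^*x)$ also lies in $N\cap\ker\varepsilon$, so
$$0=\langle\xi,\sigma(y)\xi\rangle=\sum_l\|\sigma(x)\sigma(u_{la})\xi\|^2+\sum_l\|\sigma(x)\sigma(u_{la}^*)\xi\|^2.$$
Thus $L$ is invariant under $C(G)$. It contains the cyclic vector $\xi_N$, so it is the whole space. In particular $\sigma(u_{ii})=1$ for $i>k$, and Proposition \ref{fix} (2) gives $C(G/H)\subset\overline N$.
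\end{proof}

Here is the second half of Theorem A, with one more equivalent condition.

\begin{theorem}\label{cri}
For $G\subset U_n^+$ and $k\leq n$, the following are equivalent:
\begin{enumerate}
\item $C_\times(G/H)=C(G/H)$.

\item The element $t=\sum_{i>k}\sum_a(\Phi_{aa}+\Psi_{aa})(u_{ii})$ belongs to $C_\times(G/H)$.

\item For every representation $\sigma$ of $C(G)$, the space $K^\sigma$ is invariant under $\sigma$.
\end{enumerate}
If these conditions hold for $G$, they hold for every quantum subgroup $G'\subset G$.
\end{theorem}

\begin{proof}
$(1)\implies(2)$. We have $t\in C(G/H)$ by Theorem \ref{clo}.

$(2)\implies(3)$. Let $\xi\in K^\sigma$ be a unit vector, and let $\eta$ run over the $2n^2$ vectors $\sigma(u_{la})\xi$ and $\sigma(u_{la}^*)\xi$, so that $\sum_\eta\|\eta\|^2=2n$. By Proposition \ref{fix} (1),
$$\sum_{i>k}\sum_\eta\langle\eta,\sigma(u_{ii})\eta\rangle=\langle\xi,\sigma(t)\xi\rangle=\varepsilon(t)=2n(n-k)=\sum_{i>k}\sum_\eta\|\eta\|^2.$$
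For a contraction $x$ we have $Re\langle\eta,x\eta\rangle\leq\|\eta\|^2$, with equality only if $x\eta=\eta$. Hence every $\eta$ lies in $K^\sigma$.

$(3)\implies(1)$. Take $B=R_\times$ and $\sigma=\sigma_B$. The invariant space $K^\sigma$ contains the cyclic vector $\xi_B$, so it is the whole space, and Proposition \ref{fix} (2) applies.

For the last assertion, the quotient map $C(G)\to C(G')$ sends $t$ to the corresponding element for $G'$, and the row algebra into the row algebra. So it preserves (2).
\end{proof}

Both previously known cases can be read off from $t$. If $G$ is classical, then $t=2n\sum_{i>k}u_{ii}$, and equality holds. If $G=\widehat\Gamma$ and $u=J\,diag(g_r)\,J^*$ with $J\in U_n$, then
$$t=\sum_{r,m}c_r\big(g_m^{-1}g_rg_m+g_mg_rg_m^{-1}\big),\qquad c_r=\sum_{i>k}|J_{ir}|^2.$$
The row algebra is here $C^*(\Lambda)$, where $\Lambda$ is generated by the $g_r$ with $c_r>0$. It contains $t$ exactly when $\Lambda$ is normal in $\Gamma$, and this is Theorem A of \cite{bss}.

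\section{The easy case}

In this section we translate the equality of the two algebras into a statement about intertwiners. For a matrix $p$ over a $*$-algebra and a word $s\in\{1,*\}^m$, with $m\geq0$, we write $p^{\otimes s}$ for the matrix with entries
$$(p^{\otimes s})_{ij}=p_{i_1j_1}^{s_1}\ldots p_{i_mj_m}^{s_m}.$$
For a multi-index $i$ we put $e_i=e_{i_1}\otimes\ldots\otimes e_{i_m}$, and $i>k$ means that all entries of $i$ exceed $k$.

A partition $\pi$ of $m$ upper and $m'$ lower points defines a map $(\mathbb C^n)^{\otimes m}\to(\mathbb C^n)^{\otimes m'}$ by
$$T_\pi e_i=\sum_j\delta_\pi(i,j)e_j.$$
Here $\delta_\pi(i,j)$ is $1$ if the labelling of the upper points by $i$ and of the lower points by $j$ is constant on each block, and is $0$ otherwise.

\begin{definition}
We call $G\subset U_n^+$ easy if each space $Hom(u^{\otimes s},u^{\otimes s'})$ is spanned by the maps $T_\pi$ which it contains.
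\end{definition}

This covers the orthogonal easy quantum groups of Banica and Speicher \cite{bsp}, and the unitary ones of Tarrago and Weber \cite{twe}.

Theorem \ref{cri} suggests looking at words of length three. In this section and the next one we set
$$v=u\otimes u\otimes\bar u,\qquad w=\sum_le_l,\qquad\theta=\sum_le_l\otimes e_l\otimes e_l,$$
and we define $V,W:\mathbb C^n\to(\mathbb C^n)^{\otimes3}$ by
$$Vx=\sum_le_l\otimes x\otimes e_l,\qquad Wx=\sum_lx\otimes e_l\otimes e_l.$$
We have $V^*V=n1$ and $V^*W=W^*V=1$. Since $u$ is unitary, $W\in Hom(u,v)$.

The next two propositions hold for any $G\subset U_n^+$.

\begin{proposition}\label{span}
Suppose that $k<n$ and $C_\times(G/H)=C(G/H)$. Then $Ve_n$ belongs to
$$F=span\{Te_i\,|\,s\text{ a word},\ T\in Hom(u^{\otimes s},v),\ i>k\}.$$
\end{proposition}

\begin{proof}
For $\xi,\eta\in(\mathbb C^n)^{\otimes3}$, consider the coefficient $\xi^*v\eta\in R(G)$. If $\xi=Te_i$ is one of the spanning vectors of $F$, then $\xi^*v\eta=e_i^*u^{\otimes s}T^*\eta\in R_\times$. Also,
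$$(Ve_n)^*v(e_a\otimes e_b\otimes e_c)=\sum_lu_{la}u_{nb}u_{lc}^*=\Psi_{ac}(u_{nb})$$
lies in $C(G/H)$ by Theorem \ref{clo}. So, if $\xi$ is the component of $Ve_n$ orthogonal to $F$, then $x=\xi^*v\eta$ lies in $C_\times(G/H)$ for every $\eta$.

On the other hand, for $i>k$ and any $j$ we have
$$h\big(x\,((u^{\otimes s})_{ij})^*\big)=\xi^*Te_i,\qquad T=(id\otimes h)\big(v\,\eta e_j^*\,(u^{\otimes s})^*\big)\in Hom(u^{\otimes s},v).$$
This vanishes because $\xi\perp F$. These entries $(u^{\otimes s})_{ij}$ span $R_\times$, so $h(xx^*)=0$ by continuity. Thus $x=0$, and $\xi^*\eta=\varepsilon(x)=0$. As $\eta$ was arbitrary, $\xi=0$.
\end{proof}

Call a subspace invariant under a corepresentation if the orthogonal projection onto it is an intertwiner. The range of an intertwiner $T$ is invariant, its projection being a polynomial in $TT^*$. It follows that intertwiners map invariant subspaces onto invariant subspaces. If a line $\mathbb C\xi$ is invariant under a unitary corepresentation $v'$, then $v'\xi=\xi y$ for some unitary $y\in R(G)$.

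For instance, $\mathbb Cw$ is invariant under $u$ if and only if $u$ commutes with the all-ones matrix, that is, if and only if all row and column sums of $u$ are equal.

\begin{proposition}\label{cla}
Each of the following conditions implies that $G$ is classical:
\begin{enumerate}
\item The space $V\mathbb C^n$ is invariant under $v$.

\item We have $n=3$, and the lines $\mathbb CVw$ and $\mathbb C\theta$ are invariant under $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The projection onto $V\mathbb C^n$ is $VV^*/n$. So $V=VV^*W$ belongs to $Hom(u,v)$, which means that
$$\sum_lu_{al}u_{bd}u_{cl}^*=\delta_{ac}u_{bd}.$$
In other words, the matrix $u_{bd}1_n$ commutes with the unitary $u$, and hence with $u^*$. So each $u_{bd}$ is central.

(2) The line $\mathbb Cw=W^*(\mathbb CVw)$ is invariant under $u$, so all row and column sums of $u$ are equal to one unitary $z$. The invariance of $\mathbb CVw$ gives $\sum_lu_{al}zu_{cl}^*=\delta_{ac}z'$ for some $z'$, that is, $u_{ab}z=z'u_{ab}$ for all $a,b$. Summing over $b$ we get $z'=z$. Being unitary, $z$ is therefore central.

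The matrix $q=z^*u$ is unitary, with row and column sums $1$. The invariance of $\mathbb C\theta$ gives, for some $y$,
$$\sum_lq_{al}q_{bl}q_{cl}^*=\delta_{ab}\delta_{bc}\,y.$$
Summing over $c$ we get $\sum_lq_{al}q_{bl}=\delta_{ab}y$, and then summing over $b$ we get $y=1$. So $qq^t=1$, whence $q^t=q^*$, and the entries of $q$ are self-adjoint contractions.

The case $a=b=c$ now gives $\sum_lq_{al}^2(1-q_{al})=0$. All the terms are positive, so they vanish, and the $q_{al}$ are projections. Thus $q$ is a $3\times3$ magic unitary. The entries of such a matrix commute \cite{wa2}, so $G$ is classical.
\end{proof}

\section{Properness results}

At $k=0$ both algebras are $C(G)$, and at $k=n$ both are $\mathbb C$. The other values of $k$ are covered by Theorem B, which we now prove.

\begin{theorem}\label{easy}
Let $G\subset U_n^+$ be easy, and let $1\leq k\leq n-1$. Then $C_\times(G/H)=C(G/H)$ if and only if one of the following holds:
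\begin{enumerate}
\item $G$ is classical.

\item $k=1$, and all row and column sums of $u$ are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw after Theorem \ref{cri} that (1) implies equality. In case (2), the common sum $z=\sum_ju_{nj}$ lies in $R_\times$, and so does $u_{1j}=z-\sum_{i>1}u_{ij}$. Hence both algebras are $C(G)$.

Conversely, assume that equality holds and that $G$ is not classical. By Proposition \ref{span} and easiness, $Ve_n$ is a linear combination of nonzero vectors
$$f=T_\pi e_i,\qquad T_\pi\in Hom(u^{\otimes s},v),\quad i>k.$$
For each of these, the range of $T_\pi$ is invariant under $v$.

Write $f(a,b,c)$ for the coefficient of $e_a\otimes e_b\otimes e_c$ in $f$. Denote the three lower points of $\pi$ by $\alpha,\beta,\gamma$, from left to right, and call a lower point attached if its block meets the upper row. We will use four observations.

(a) If a lower point is attached, then $f$ vanishes whenever the corresponding variable is $\leq k$. This is because $i>k$.

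(b) If a lower point is a singleton block, then $f$ does not depend on the corresponding variable.

(c) If $\{\alpha,\beta,\gamma\}$ is a block, then $f=\theta$, and the range of $T_\pi$ is $\mathbb C\theta$.

(d) If $\{\alpha,\gamma\}$ is a block, then $f=Vw$, and the range of $T_\pi$ is $\mathbb CVw$. Indeed, $\beta$ must be a singleton: if it were attached, the range of $T_\pi$ would be $V\mathbb C^n$, which is excluded by Proposition \ref{cla} (1).

Suppose first that $k\geq2$, so that $n\geq3$. Define $L:(\mathbb C^n)^{\otimes3}\to\mathbb C^n$ by
$$(Lf)_b=f(1,b,1)-f(1,b,2)-f(2,b,1)+f(2,b,2).$$
By (a) and (b), we have $Lf=0$ as soon as $\alpha$ or $\gamma$ is attached or is a singleton. Otherwise the blocks of $\alpha$ and $\gamma$ are subsets of $\{\alpha,\beta,\gamma\}$ with at least two elements each. They must then coincide, and we are in case (c) or (d). Now
$$L(Ve_n)=2e_n,\qquad L(Vw)=2w,\qquad L\theta=e_1+e_2.$$
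Hence $e_n=\lambda w+\mu(e_1+e_2)$, where $\lambda=0$ unless (d) occurs, and $\mu=0$ unless (c) occurs. The last coordinate gives $\lambda=1$, and the first gives $\mu=-1$. So both cases occur, and $e_n=e_3+\ldots+e_n$, which forces $n=3$. By Proposition \ref{cla} (2), $G$ is classical, a contradiction.

Thus $k=1$. Since $(Ve_n)(1,n,1)=1$, one of our vectors satisfies $f(1,n,1)\neq0$. For this vector $\alpha,\gamma$ are not attached, by (a), and neither lies in the block of $\beta$, since $n\neq1$. So either $\{\alpha,\gamma\}$ is a block, or $\alpha,\gamma$ are both singletons. The range of $T_\pi$ is accordingly one of the spaces
$$\mathbb CVw,\qquad\mathbb C\,w\otimes w\otimes w,\qquad w\otimes\mathbb C^n\otimes w.$$
The intertwiner $W^*$ maps each of them onto $\mathbb Cw$. Hence $\mathbb Cw$ is invariant under $u$, and (2) holds.
\end{proof}

In particular we obtain the values of $n,k$ which were missing from \cite{bss}.

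\begin{proposition}
Let $1\leq k\leq n-1$. The inclusion $C_\times(G/H)\subset C(G/H)$ is proper:
\begin{enumerate}
\item For $G=O_n^+,H_n^+,U_n^+$, always.

\item For $G=B_n^+$, if and only if $k\geq2$.

\item For $G=S_n^+$, if and only if $k\geq2$ and $n\geq4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quantum groups in (1) contain the diagonally embedded dual of $\mathbb Z_2^{*n}$, which for $n\geq2$ is not classical and has distinct row sums. In (2) and (3) all row and column sums are $1$. It remains to recall that $B_n^+\simeq O_{n-1}^+$ is not classical for $n\geq3$, see \cite{rau}, and that $S_n^+$ is classical exactly when $n\leq3$, see \cite{wa2}.
\end{proof}

\section{Universal algebras}

We return to an arbitrary $G\subset U_n^+$. The relations below are those of Banica \cite{ba2}, \cite{ba3}, written for several rows instead of one.

\begin{definition}\label{uni}
Let $A(G,k)$ be the universal $C^*$-algebra generated by the entries of a matrix $p=(p_{ij})$, with $k<i\leq n$ and $1\leq j\leq n$, subject to
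$$\sum_j(p^{\otimes s})_{ij}\,\xi_j=\xi_i1$$
for all words $s$, all $\xi\in Fix(u^{\otimes s})$ and all multi-indices $i>k$.
\end{definition}

The vector $\sum_le_l\otimes e_l\in Fix(u\otimes\bar u)$ gives $pp^*=1$. So the generators are contractions, and the universal algebra exists. The bottom rows of $u$ satisfy the relations, so we have a surjection $A(G,k)\to C_\times(G/H)$.

\begin{theorem}\label{pre}
The map $A(G,k)\to C_\times(G/H)$ given by $p_{ij}\mapsto u_{ij}$ is an isomorphism.
\end{theorem}

\begin{proof}
Write $A=A(G,k)$. We start with the averaging computation of \cite{bgo}, \cite{bss}. In the algebraic tensor product $A\otimes R(G)$, put $P_{ij}=\sum_lp_{il}\otimes u_{lj}$ for $i>k$. For a word $s$, the columns of the matrix $\Pi=(id\otimes h)u^{\otimes s}$ belong to $Fix(u^{\otimes s})$. So for multi-indices $i>k$ and $j$, the relations give
$$(id\otimes h)\big((P^{\otimes s})_{ij}\big)=\sum_l(p^{\otimes s})_{il}\Pi_{lj}=\Pi_{ij}1=h\big((u^{\otimes s})_{ij}\big)1.$$
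By linearity, every noncommutative $*$-polynomial $g$ in variables indexed by the bottom $n-k$ rows satisfies
$$(id\otimes h)g(P)=h(g(u))1.$$

Suppose now that $f$ is such a polynomial, and that $f(u)=0$. Write $f(P)=\sum_rx_r\otimes a_r$, a finite sum in which $h(a_r^*a_{r'})=\delta_{rr'}$. This is possible because $h$ is faithful on $R(G)$. Taking $g=f^*f$, we obtain
$$\sum_rx_r^*x_r=(id\otimes h)\big(f(P)^*f(P)\big)=0.$$
Since $A$ is a $C^*$-algebra, all the $x_r$ vanish. Thus $f(P)=0$, and so $f(p)=(id\otimes\varepsilon)f(P)=0$.

It follows that $u_{ij}\mapsto p_{ij}$ defines a $*$-homomorphism $R_\times\to A$. Represent $A$ faithfully on a Hilbert space, and apply Theorem \ref{ind} with $B=R_\times$. We find that this homomorphism is contractive for the norm of $C(G)$. It therefore extends to $C_\times(G/H)$, and the extension is inverse to the map in the statement.
\end{proof}

For the free quantum groups, finitely many relations suffice. The first four algebras in the next statement are the algebras $C_+(G_n/G_k)$ of \cite[Definition 5.1]{bss}, so it completes the proof of Theorem C.

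\begin{theorem}\label{free}
For all $0\leq k\leq n$, the row algebra $C_\times(G/H)$ is the universal $C^*$-algebra generated by the entries of an $(n-k)\times n$ matrix $p$, with the following relations:
\begin{enumerate}
\item $G=O_n^+$: the entries are self-adjoint, and $pp^t=1$.

\item $G=S_n^+$: as in (1), and the entries are projections, pairwise orthogonal in each column.

\item $G=H_n^+$: as in (1), and $p_{ij}p_{il}=0$ for $j\neq l$.

\item $G=B_n^+$: as in (1), and $\sum_jp_{ij}=1$ for each $i$.

\item $G=U_n^+$: $pp^*=\bar pp^t=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_+$ be the universal algebra in question. The bottom rows of $u$ satisfy the listed relations, so there is a surjection $C_+\to C_\times(G/H)$. We will check that the relations of Definition \ref{uni} hold in $C_+$. This gives a surjection $A(G,k)\to C_+$. The composition of the two is injective by Theorem \ref{pre}, so both are isomorphisms.

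By \cite{bsp} in cases (1--4), and by \cite{ba1} in case (5), the space $Fix(u^{\otimes s})$ is spanned by the vectors $\sum_j\delta_\pi(j)e_j$, where $\pi$ runs over the noncrossing partitions of the letters of $s$ whose blocks are all admissible. The admissible blocks are, respectively, the pairs, all blocks, the blocks of even size, the singletons and pairs, and the pairs joining a letter $1$ to a letter $*$. For such $\pi$ we must prove that
\begin{equation}\label{rel}
\sum_j\delta_\pi(j)\,p_{i_1j_1}^{s_1}\ldots p_{i_mj_m}^{s_m}=\delta_\pi(i)1.
\end{equation}

Assume first that $\pi$ has a single block. For $O_n^+,B_n^+,U_n^+$, the formula is one of the defining relations.

For $S_n^+$, the product $p_{i_1l}\ldots p_{i_ml}$ vanishes unless $i_1=\ldots=i_m$. In that case the sum over $l$ is $\sum_lp_{i_1l}^2=1$.

For $H_n^+$, multiply the relation $\sum_jp_{aj}p_{bj}=\delta_{ab}$ on the left by $p_{al}$. This gives $p_{al}^2p_{bl}=\delta_{ab}p_{al}$. So $p_{al}^3=p_{al}$, and for $a\neq b$ we have $p_{al}p_{bl}=p_{al}^3p_{bl}=0$. Again the product vanishes unless $i_1=\ldots=i_m$, and in that case the sum is $\sum_lp_{i_1l}^m=\sum_lp_{i_1l}^2=1$, because $m$ is even.

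In general, a noncrossing partition has a block consisting of consecutive points. Summing over the index of that block replaces the corresponding factors in (\ref{rel}) by the scalar just computed. What remains is the sum attached to $\pi$ with this block deleted, and (\ref{rel}) follows by induction on the number of blocks.
\end{proof}

At $k=n-1$, cases (1) and (5) say that the universal algebras of the real and complex free spheres embed into $C(O_n^+)$ and $C(U_n^+)$.

The case $k=0$ calls for a comment. A remark following Theorem 5.3 of \cite{bss} asserts, without proof, that there is a kernel at $k=0$ in the orthogonal and bistochastic cases. One can see directly that this is not so. If $p$ is square, with self-adjoint entries and $pp^t=1$, then $q=1-p^tp$ is a projection with $\sum_jq_{jj}=n-\sum_{ij}p_{ij}^2=0$. Hence $q=0$, and $p$ is orthogonal.

We finish with the completion problem. Call magic isometry a matrix $p$ as in Theorem \ref{free} (2). Equivalently, its entries are projections, which sum to $1$ on each row and are pairwise orthogonal on each column. A magic unitary is a square matrix of projections which sum to $1$ on each row and on each column.

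\begin{theorem}
Magic isometries have the following properties.
\begin{enumerate}
\item For any $(n-k)\times n$ magic isometry $p$ on a Hilbert space $K$, there are a Hilbert space $K'$ and an $n\times n$ magic unitary $U$ on $K\oplus K'$ whose entries with $i>k$ are of the form $U_{ij}=p_{ij}\oplus p'_{ij}$. The analogous statement holds in the other four cases of Theorem \ref{free}.

\item There is a $4\times6$ magic isometry $p$ on $\mathbb C^3$ such that, for every Hilbert space $L\neq0$, the matrix $(p_{ij}\otimes1_L)$ cannot be completed to a $6\times6$ magic unitary on $\mathbb C^3\otimes L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{free}, the matrix $p$ defines a representation $\sigma$ of $R_\times\subset R(S_n^+)$. Take $U_{ij}=\tilde\sigma(u_{ij})$, with $\tilde\sigma$ as in Theorem \ref{ind}. The other cases are identical.

(2) In $\mathbb C^3$, let $w=e_1+e_2+e_3$ and $f_j=3e_j-w$, and consider the array
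$$\begin{pmatrix}
e_1&e_2&e_3&0&0&0\\
e_2-e_3&0&0&w&f_1&0\\
0&e_3-e_1&0&0&w&f_2\\
0&0&e_1-e_2&f_3&0&w
\end{pmatrix}.$$
The nonzero vectors in each row form an orthogonal basis, and the two nonzero vectors in each column are orthogonal. Replacing each vector by the projection onto its span, we obtain a magic isometry $p$.

Suppose that two further rows $(U_{1j})$ and $(U_{2j})$ complete $(p_{ij}\otimes1_L)$. For $j=1,2,3$ we have $U_{1j}+U_{2j}=Q_j\otimes1$, where $Q_j$ is the projection onto $\mathbb C(w-e_j)$. Since $Q_j$ has rank one, there are projections $x_j$ on $L$ with
$$U_{1j}=Q_j\otimes x_j,\qquad U_{2j}=Q_j\otimes(1-x_j).$$

For distinct $j,l\leq3$ we have $\langle w-e_j,w-e_l\rangle=1$, so $Q_jQ_l\neq0$. Orthogonality along the two new rows then gives $x_jx_l=0$ and $(1-x_j)(1-x_l)=0$, whence $x_j+x_l=1$. These three equations force $x_1=x_2=x_3=1/2$, which is not a projection.
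\end{proof}

\section{Concluding remarks}

Of the three descriptions recalled in the introduction, the one by rows and the one by equations agree for every $G\subset U_n^+$. The coset space differs from them by a normal closure. Here are some questions which our arguments do not answer.

(1) If a magic isometry acts on a finite dimensional space, can the added summand be chosen finite dimensional? Induction gives no such control. For a group dual, the analogous question is whether a finite dimensional unitary representation of $\Lambda$ is contained in the restriction of a finite dimensional unitary representation of $\Gamma$.

(2) Which subsets of the relations in Definition \ref{uni} are sufficient? Jung and Weber \cite{jwe} impose only the relations attached to a generating set of partitions. Theorem \ref{pre} reduces the injectivity of their map to the question of whether those relations imply all the others.

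(3) What remains true when $S^2\neq id$? We used the trace property of $h$ in Proposition \ref{exp}, and for a general compact quantum group a coideal algebra need not admit an $h$-preserving conditional expectation. We do not know whether its closure in the full algebra is always its enveloping $C^*$-algebra.

(4) Is there a similar presentation for the algebra generated by a rectangular corner of $u$? Such algebras are related to the double coset spaces asked about in \cite{bss}. They are usually not coideal algebras, so section 1 does not apply to them.

\end{document}
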